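\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{conv}[thrm]{Convention}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\Sp}{\mathbb S^{2n+1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{abstract}
We prove that on a compact non-spherical strictly pseudoconvex CR manifold of dimension $2n+1$ the Yamabe constant of the CR covariant operator of order $2\gamma$ is strictly smaller than that of the sphere for all $0<\gamma\le n-1$. This covers both the CR invariant powers of the sub-Laplacian and the fractional scattering operators. As a consequence, there is a contact form of constant $Q$-curvature of order $2\gamma$ whenever the operator has a non-negative Green function.
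\end{abstract}

\title[The higher order and fractional CR Yamabe problems]{The higher order and fractional CR Yamabe problems on non-spherical CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

The sphere $\Sp$, seen as the boundary of the complex hyperbolic space, carries a family of operators $P_\gamma$ of order $2\gamma$, $0<\gamma<n+1$, which are covariant under CR automorphisms, see \cite{BFM}. These operators have curved versions. For an integer $\gamma=k$ they are the CR invariant powers of the sub-Laplacian, or CR GJMS operators, which exist on every strictly pseudoconvex CR manifold $M$ of dimension $2n+1$ \cite{GG}. For the other values of $\gamma$ they are the scattering operators of an approximately K\"ahler--Einstein metric having $M$ as its boundary at infinity \cite{GS,HPT,FGMT}. The operator $P_1$ is the CR Yamabe operator.

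Each $P_\gamma=P_\gamma^\theta$ depends on a contact form $\theta$ and obeys the rule
\[
P_\gamma^{\hat\theta}f=u^{1-p}P_\gamma^\theta(uf),\qquad \hat\theta=u^{\frac2{n+1-\gamma}}\theta,\qquad p=\frac{2n+2}{n+1-\gamma}.
\]
The function $Q_\gamma^\theta=P_\gamma^\theta1$ is the $Q$-curvature of order $2\gamma$. The \emph{CR Yamabe problem of order $2\gamma$} asks for a contact form with constant $Q_\gamma$, that is, for a solution of
\begin{equation}\label{eq}
P_\gamma u=c\,u^{p-1},\qquad u>0.
\end{equation}
This equation is variational. The associated \emph{Yamabe constant} is
\begin{equation}\label{Y}
Y_\gamma(M)=\inf_{0\ne u\in C^\infty(M)}\frac{\int_Mu\,P_\gamma u\,dv}{\|u\|_{L^p}^2},
\end{equation}
where $dv$ is a fixed multiple of $\theta\wedge(d\theta)^n$. It does not depend on $\theta$. Frank and Lieb \cite{FL} found its value and all extremals on the sphere.

For $\gamma=1$, Jerison and Lee showed that the problem is solvable if $Y_1(M)<Y_1(\Sp)$ \cite{JL1}, and that this inequality holds if $n\ge2$ and $M$ is \emph{non-spherical}, i.e., not locally CR equivalent to the sphere \cite{JL2}. The remaining cases of \eqref{eq} with $\gamma=1$ were treated in \cite{Ga,GY}. The fractional problem was proposed by Frank, Gonz\'alez, Monticelli and Tan \cite{FGMT}. For integer orders, Yan \cite{Yan} proved that the infimum \eqref{Y} is attained under the hypothesis $Y_k(M)<Y_k(\Sp)$. To our knowledge, the strict inequality on general non-spherical manifolds has not been established in the literature for any $\gamma\ne1$.

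In this paper we establish it for all $\gamma\le n-1$.

\begin{thrm}\label{main}
Let $M$ be a compact connected non-spherical strictly pseudoconvex CR manifold of dimension $2n+1\ge5$ and let $0<\gamma\le n-1$. If $\gamma$ is not an integer, assume that $P_\gamma$ is defined by a filling of $M$ as in Subsection~\ref{operators}. Then
\[
Y_\gamma(M)<Y_\gamma(\Sp).
\]
Furthermore:
\begin{enumerate}[a)]
\item If $P_\gamma$ is positive, the infimum \eqref{Y} is attained in the form domain of $P_\gamma$.
\item If $P_\gamma$ is invertible and its Green function is non-negative, there is a smooth contact form with constant positive $Q_\gamma$. If $P_\gamma$ is also positive, this form can be chosen to realize $Y_\gamma(M)$.
\end{enumerate}
\end{thrm}

The developing map of a compact simply connected spherical CR manifold is a CR diffeomorphism onto $\Sp$. Hence we obtain

\begin{cor}
Let $M$ be a compact simply connected strictly pseudoconvex CR manifold of dimension $2n+1$ and let $1\le k\le n-1$ be an integer. Then $Y_k(M)\le Y_k(\Sp)$, with equality if and only if $M$ is CR equivalent to the sphere.
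\end{cor}

In conformal geometry, the corresponding result for manifolds which are not locally conformally flat is due to Aubin \cite{Au} in order two, to Esposito and Robert \cite{ER} in order four, and to Mazumdar and V\'etois \cite{MV} in all even orders $2k$ and dimensions at least $2k+4$. For fractional orders below two see \cite{GQ,KMW}. Positivity of the Green function is assumed in \cite{MV} as well, in order to obtain a positive solution. In the CR case it holds for $\gamma=1$ when $Y_1(M)>0$, and F.~Wang \cite{Wa} gave curvature conditions under which $P_\gamma$, $0<\gamma<1$, is positive and satisfies the maximum principle. We do not treat spherical manifolds or the range $n-1<\gamma<n+1$. In these cases the leading correction comes from the regular part of the Green function, and the question is no longer local.

As in \cite{JL2}, we concentrate the extremals of the sphere at a point where the Chern--Moser tensor $S$ does not vanish, and we use normal coordinates and unitary invariance to discard all other local invariants. What has to be found is the sign of the coefficient of $|S|^2$, for an operator which is either of high order or non-local. We determine it by working with the inverse $G=P_\gamma^{-1}$ and the \emph{dual functional}
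\begin{equation}\label{dual}
\mathcal F(f)=\frac{\int_Mf\,Gf\,dv}{\|f\|_{L^q}^2},\qquad \frac1p+\frac1q=1.
\end{equation}
Functionals of this kind were used for the Paneitz operator by Hang and Yang \cite{HY}, and on CR manifolds, with a different kernel, by Han \cite{Han}.

To the order that matters, $M$ can be replaced by a rigid hypersurface over a Ricci-flat K\"ahler metric. There $G$ is an average of heat operators with a positive weight, given by the same formula as on the Heisenberg group \cite{RT,GT}. The partial Fourier transform of the extremal is a positive superposition of Gaussians. Duhamel's formula then splits the coefficient into three terms, each of which is positive for every $\gamma$. In Theorem~\ref{expansion} we obtain test functions $V_\eps$ with
\begin{equation}\label{mainexp}
Y_\gamma(\Sp)\,\mathcal F(V_\eps)=
\begin{cases}
1+c(n,\gamma)|S|^2\eps^4+o(\eps^4),&\gamma<n-1,\\
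1+c(n)|S|^2\eps^4\log(1/\eps)+O(\eps^4),&\gamma=n-1,
\end{cases}
\end{equation}
where $c(n,\gamma)>0$ and $c(n)>0$. Theorem~\ref{main} is deduced from \eqref{mainexp} in Section~\ref{existence}.

\begin{conv}\hfill
\begin{enumerate}[a)]
\item We write $P=P_\gamma$ and
\[
m=n+1,\quad s=\frac{m+\gamma}2,\quad \mu=\frac{m-\gamma}2,\quad \beta=4\mu,\quad p=\frac m\mu,\quad q=\frac ms.
\]
Thus $m\ge3$, and the condition $\gamma\le n-1$ means $\beta\ge4$.
\item The variables $z,\zeta\in\C^n$ have weight one, while $w$, $t=\re w$ and the defining function $\rho$ have weight two. The corresponding dilations are denoted by $\delta_\eps$, and $|\alpha|$ is the weight of a multi-index. The symbol $\mathcal O_j$ stands for a smooth function whose Taylor series contains only terms of weight at least $j$.
\item For formal power series in $\eps$, the sign $\equiv$ means equality modulo $\eps^5$.
\item Functions on $M$ and on the Heisenberg group are real-valued. A function is \emph{radial} if it is $U(n)$-invariant.
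\end{enumerate}
\end{conv}

\section{CR covariant operators}

This section collects the known results on which the proof rests.

\subsection{The Fefferman metric and the operators $P_\gamma$}\label{operators}
Let $\rho$ be a defining function of a strictly pseudoconvex hypersurface in $\C^m$, positive on the pseudoconvex side. It induces the contact form $\theta=\frac i2(\partial\rho-\bar\partial\rho)$. Put
\[
J(\rho)=4(-1)^m\det\begin{pmatrix}\rho&\rho_{\bar k}\\ \rho_j&\rho_{j\bar k}\end{pmatrix}.
\]
By \cite{Fe}, there is a smooth defining function with $J(\rho)=1+O(\rho^{m+1})$, and it is unique modulo $O(\rho^{m+2})$. This \emph{Fefferman function} is obtained from any defining function by the step $\rho\mapsto\rho J(\rho)^{-1/(m+1)}$ followed by finitely many steps $\rho\mapsto\rho\,(1+c(1-J(\rho)))$ with universal constants $c$. A holomorphic change of coordinates multiplies it by the modulus of a non-vanishing holomorphic function, which does not affect the K\"ahler metric $g_{j\bar k}=-(\log\rho)_{j\bar k}$.

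In coordinates consisting of $\rho$ and $2n+1$ tangential variables, the Laplacian $\Delta=-g^{j\bar k}\partial_j\partial_{\bar k}$ satisfies \cite{GL}
\begin{equation}\label{lap}
\Delta-s\mu=-(\rho\partial_\rho-\mu)(\rho\partial_\rho-s)+\rho A,
\end{equation}
where $A$ is a second order operator in $\rho\partial_\rho$ and the tangential derivatives, with smooth coefficients.

\emph{Integer orders.} A compact strictly pseudoconvex CR manifold of dimension at least five is locally a hypersurface in $\C^m$ \cite{BdM}. Let $\gamma=k$. By \eqref{lap}, every $u$ determines recursively a function $F=\rho^\mu(u+\rho u_1+\dots+\rho^{k-1}u_{k-1})$ with $(\Delta-s\mu)F=O(\rho^s)$. The coefficient of $\rho^s$ in $(\Delta-s\mu)F$ is a non-zero constant multiple of $P_ku$, see \cite[Proposition~5.4]{GG} and \cite{HPT}. We fix the constant by \eqref{Pi} below.

\emph{Non-integer orders.} Here we use the setting of \cite{HPT,FGMT}. The manifold $M$ bounds a compact complex manifold $\overline X$, with a defining function which near each point of $M$ is a Fefferman function in some holomorphic chart. This is so for every smooth bounded strictly pseudoconvex domain in $\C^m$. The metric $g$ is extended from a neighborhood of $M$ to all of $X$, and we assume that $s\mu$ is not an $L^2$ eigenvalue of $\Delta$. Let $\rho$ be any defining function. For each $u\in C^\infty(M)$ there is a unique solution of
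\[
(\Delta-s\mu)F=0,\qquad F=\rho^\mu F_1+\rho^sF_2,\qquad F_1,F_2\in C^\infty(\overline X),\qquad F_1|_M=u.
\]
It depends continuously on $u$, and we denote it by $\mathcal Pu$. For any function of the form $\rho^\mu F_1+\rho^sF_2$ we call $F_1|_M$ its \emph{Dirichlet datum} and $F_2|_M$ its \emph{Neumann datum}. The scattering operator $\Sigma$ sends $u$ to the Neumann datum of $\mathcal Pu$. For the contact form induced by $\rho$ we set
\[
P_\gamma=\frac{\Gamma(\gamma)}{\Gamma(-\gamma)}\,\Sigma .
\]
Other normalizations in use differ from ours by a positive constant.

\subsection{Rigid hypersurfaces and the flat model}\label{flat}
Let $K(z)$ be a K\"ahler potential on an open subset of $\C^n$ and let $\rho=\im w-K(z)$. Then $J(\rho)=\det(K_{j\bar k})$ and $g=\rho^{-1}K_{j\bar k}dz^jd\bar z^k+\rho^{-2}|\partial\rho|^2$. In the coordinates $(z,t,\rho)$ this gives
\begin{equation}\label{rigid}
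A=L_K-\rho\,\partial_t^2,\qquad L_K=-\tfrac12K^{j\bar k}(Z_j\bar Z_k+\bar Z_kZ_j),\qquad Z_j=\partial_j+iK_j\partial_t .
\end{equation}
We normalize the volume form so that here $dv=d\nu\,dt$, where $d\nu=\det(K_{j\bar k})\,dz$ and $dz$ is the Lebesgue measure. The sub-Laplacian $L_K$ is symmetric with respect to $dv$ and commutes with $\partial_t$. We write
\[
f(z,t)=\int_\R e^{i\lambda t}\hat f_\lambda(z)\,d\lambda
\]
and keep the name $L_K$ for the operator induced at the frequency $\lambda$. On functions of $K$ it acts by
\begin{equation}\label{radial}
L_K\,\phi(K)=-n\phi'-K^{j\bar k}K_jK_{\bar k}\,(\phi''-\lambda^2\phi).
\end{equation}

The choice $K=|z|^2$ gives the Heisenberg group $\Hn$, with the product $(z,t)(z',t')=(z+z',t+t'+2\im z\cdot\bar z')$ and the gauge $|x|=(|z|^4+t^2)^{1/4}$ for $x=(z,t)$. Its sub-Laplacian will be denoted by $L$. At the frequency $\lambda\neq0$ we have
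\[
L=-\textstyle\sum_j\partial_j\partial_{\bar j}+\lambda\sum_j(\bar z^j\partial_{\bar j}-z^j\partial_j)+\lambda^2|z|^2 .
\]
The complex Hermite functions form a basis of the space of polynomials times $e^{-|\lambda||z|^2}$. They are eigenfunctions of $L$ with eigenvalues $E=(2\ell+n)|\lambda|$, $\ell=0,1,\dots$. On $\Hn$ the operator $P_\gamma$ is the multiplier $\Pi(L,\lambda)$, where \cite{BFM,FGMT}
\begin{equation}\label{Pi}
\Pi(E,\lambda)=(2|\lambda|)^\gamma\,\frac{\Gamma(e+\gamma)}{\Gamma(e)},\qquad e=\frac E{2|\lambda|}+\frac{1-\gamma}2 .
\end{equation}
Euler's beta integral gives the following formula, valid for $\re E>(\gamma-1)|\lambda|$, cf.\ \cite{RT,GT}:
\begin{equation}\label{heat}
\frac1{\Pi(E,\lambda)}=\int_0^\infty a_\lambda(\tau)\exp(-\tau E)\,d\tau,\qquad a_\lambda(\tau)=\frac1{\Gamma(\gamma)}\Big(\frac{\sinh|\lambda|\tau}{|\lambda|}\Big)^{\gamma-1}>0 .
\end{equation}
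The inverse $G_0$ of $\Pi(L,\lambda)$ has the kernel $c_\gamma|y^{-1}x|^{-\beta}$ with $c_\gamma>0$ \cite{BFM,RT}.

\begin{thrm}[\cite{FL}]\label{FLthm}
Let $\Lambda_0=1/Y_\gamma(\Sp)$. Then $\int_{\Hn}f\,G_0f\le\Lambda_0\|f\|_q^2$ for all $f\in L^q(\Hn)$. Equality holds for
\[
V(z,t)=\big((1+|z|^2)^2+t^2\big)^{-s},
\]
and $W:=G_0V$ is a positive multiple of $V^{q-1}=((1+|z|^2)^2+t^2)^{-\mu}$.
\end{thrm}

\subsection{The Green function}
The operator $P$ is a formally self-adjoint Heisenberg pseudodifferential operator of order $2\gamma$, and its model operator at each point is $\Pi(L,\lambda)$. For integer orders see \cite{GG,Po}, and for the others see \cite[Theorem~1.1]{GS} and \cite{FGMT,Wa}. The model operator is invertible, so the Heisenberg calculus \cite{BG,Po} gives the next statement. By a \emph{Darboux chart} we mean a chart in which the contact distribution is that of $\Hn$.

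\begin{prop}[\cite{BG,Po}]\label{green}
If $\ker P=0$, then $G=P^{-1}$ is a Heisenberg pseudodifferential operator of order $-2\gamma$. It maps the ordinary Sobolev space $H^l(M)$ into $H^{l+\gamma}(M)$. Its kernel with respect to $dv$ is smooth off the diagonal. In a Darboux chart
\[
G(x,y)\sim\sum_{l\ge0}k_l(x,y^{-1}x),
\]
with remainders of arbitrarily high regularity. Here $k_l(x,\xi)$ is smooth for $\xi\ne0$ and homogeneous of degree $l-\beta$ in $\xi$. When $l-\beta$ is a non-negative integer, $k_l$ may also contain $\log|\xi|$ times a polynomial in $\xi$ of that weight. If the pseudohermitian structure is the standard one at the origin, then $k_0(0,\xi)=c_\gamma|\xi|^{-\beta}$.
\end{prop}

We expand $k_0,\dots,k_4$ in Taylor series with respect to $x$. For some $\eta\in(0,1)$ and all $x,y$ near the origin this yields
\begin{equation}\label{kernel}
G(x,y)=\sum_{|\alpha|+l\le4}x^\alpha k_{\alpha l}(y^{-1}x)-c_0\log|y^{-1}x|+O\big((|x|+|y|)^{4+\eta}|y^{-1}x|^{-\beta}\big),
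\end{equation}
where $k_{\alpha l}$ is smooth off the origin and homogeneous of degree $l-\beta$. If $\beta>4$, then $c_0=0$ and we take $\eta<\beta-4$. If $\beta=4$, the value of the regular part of $G$ at the origin is included in $k_{04}$.

\section{Normal coordinates and the rigid model}\label{normal}

We fix a point $o\in M$ and adjust the Chern--Moser normal form so that its rigid part is Ricci-flat to the order we need.

\begin{lemma}\label{NF}
There are holomorphic coordinates $(z,w)$ centered at $o$ in which $M$ has the equation
\[
\im w=K(z)+\Phi_5(z,t)+\Phi_6(z,t)+\mathcal O_7,\qquad K=|z|^2+N+K_6,
\]
with the following properties.
\begin{enumerate}[a)]
\item $N=\frac14S_{j\bar kl\bar i}z^j\bar z^kz^l\bar z^i$ is a real harmonic polynomial. The tensor $S$ is symmetric in $j,l$ and in $\bar k,\bar i$, and it is a fixed non-zero multiple of the Chern--Moser tensor at $o$.
\item $K_6$ is a real polynomial of bidegree $(3,3)$ with $\sum_j(K_6)_{j\bar j}=\frac12\sum_{j,k}|N_{j\bar k}|^2$. Consequently, $\det(K_{j\bar k})=1+\mathcal O_6$.
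\item $\Phi_5$ and $\Phi_6$ are polynomials of weights $5$ and $6$ whose averages over $U(n)$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
The normal form of \cite{CM}, taken up to weight six, is $\im w=|z|^2+N+\Phi_5+\Phi+\mathcal O_7$ with $N$ as in a). The polynomial $\Phi_5$ is odd in $z$, so its average is zero. The polynomial $\Phi$ of weight six consists of terms of bidegrees $(4,2)$ and $(2,4)$, of $t$ times a trace-free term of bidegree $(2,2)$, and of a term of bidegree $(3,3)$ with vanishing triple trace. Hence its average is zero too.

A polynomial $K_6$ as in b) exists because the Euclidean Laplacian maps the polynomials of bidegree $(3,3)$ onto those of bidegree $(2,2)$. Expanding the determinant gives $\det(K_{j\bar k})=1+\mathcal O_6$. Let $2a|z|^6$ be the average of $K_6$ and make the change
\[
(z,w)\mapsto(z+\tfrac32aw^2z,\;w+aw^3).
\]
For $w=t+i|z|^2$ we have $\im w^3-3|z|^2\re w^2=2|z|^6$. So, up to weight six, the change only adds $2a|z|^6$ to the equation of $M$. We take $\Phi_6=\Phi+2a|z|^6-K_6$.
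\end{proof}

By the Morse lemma there is a smooth change of variables $\zeta=z+\mathcal O_3$ in $\C^n$ such that
\[
K=|\zeta|^2=:\kappa .
\]
Let $\rho$ be the Fefferman function of $M$ in the chart of Lemma~\ref{NF}. From now on, $\theta$ is a contact form on $M$ which near $o$ is induced by $\rho$. We use $x=(\zeta,t)\in\Hn$ as coordinates on $M$, and $(x,\rho)$ as coordinates on its pseudoconvex side. The flat objects $L$, $V$, $W$, $G_0$ and the polynomial $N$ are from now on written in the variable $\zeta$.

We call the hypersurface $\im w=K(z)$ the \emph{rigid model}. Put $r=K-K^{j\bar k}K_jK_{\bar k}$. Let $L^\eps$, $d\nu^\eps$ and $r^\eps$ be the objects $L_K$, $d\nu$ and $r$ for the rescaled potential $K^\eps(z)=\eps^{-2}K(\eps z)$, written in the rescaled coordinate $\zeta$. We regard them as formal power series in $\eps$ with polynomial coefficients. Formula \eqref{radial} shows that
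\begin{equation}\label{pert}
L^\eps\phi=L\phi+r^\eps D\phi\quad\text{for }\phi=\phi(\kappa),\qquad D:=\partial_\kappa^2-\lambda^2 .
\end{equation}

\begin{lemma}\label{averages}
We have $r^\eps=\eps^2N+O(\eps^3)$. The averages over $U(n)$ of the measures $d\nu^\eps$ and $r^\eps d\nu^\eps$ are, modulo $\eps^5$,
\[
(1-b\,\eps^4\kappa^2)\,d\zeta\qquad\text{and}\qquad-\frac{2b}{n+2}\,\eps^4\kappa^3\,d\zeta,\qquad\text{where}\quad b=\frac{|S|^2}{24n(n+1)}.
\]
\end{lemma}

\begin{proof}
Euler's identity gives $\sum_j|K_j|^2=|z|^2+4N+\mathcal O_6$ and $N_{j\bar k}z^j\bar z^k=4N$. Therefore $K^{j\bar k}K_jK_{\bar k}=|z|^2+\mathcal O_6$ and $r=N+\mathcal O_6$.

The coefficients of $\eps^j$ in the two measures are homogeneous polynomials of degrees $j$ and $j+2$. Their averages vanish for odd $j$ and are multiples of a power of $\kappa$ for even $j$. It is thus enough to integrate against $e^{-\kappa}$.

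Let $\mathbb E$ be the mean with respect to $\pi^{-n}e^{-|z|^2}dz$. Since $S$ is trace-free, Wick's formula gives $\mathbb EN=0$, $\mathbb EN^2=\frac14|S|^2$ and $\mathbb E\sum|N_{j\bar k}|^2=|S|^2$. An integration by parts gives $\mathbb EK_6=\frac13\mathbb E\sum(K_6)_{j\bar j}=\frac16|S|^2$. Returning to the coordinate $z$, in which $d\nu^\eps\equiv dz$, we get
\[
\pi^{-n}\int e^{-\kappa}d\nu^\eps\equiv\mathbb E\big(1-\eps^2N-\eps^4K_6+\tfrac12\eps^4N^2\big)=1-\tfrac1{24}|S|^2\eps^4 .
\]
As $\mathbb E|z|^4=n(n+1)$, the first average follows.

The integral of the Laplacian of $e^{-\kappa}$ vanishes, so \eqref{radial} with $\lambda=0$ implies
\[
\int r^\eps e^{-\kappa}d\nu^\eps=\int(\kappa-n)e^{-\kappa}d\nu^\eps\equiv-b\,\eps^4\int(\kappa-n)\kappa^2e^{-\kappa}d\zeta=-\frac{2b}{n+2}\,\eps^4\int\kappa^3e^{-\kappa}d\zeta .
\]
This gives the second average.
\end{proof}

\section{The asymptotic expansion of the dual functional}\label{asymptotic}

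In this section and the next one we assume $\ker P=0$. Put $\la x\ra=1+|x|$. Let $\mathcal A$ be the Fr\'echet space of smooth functions on $\Hn$ with $|\partial^\alpha f|\le C_\alpha\la x\ra^{-4s-|\alpha|}$ for all $\alpha$. It contains $V$, and it lies in $L^1$ because $4s>2m$. Fix a cut-off function $\chi\ge0$ with small support, equal to one near $o$. For $f\in\mathcal A$ we define the test function
\[
f_\eps=\eps^{-2s}\chi\cdot f\circ\delta_{1/\eps}\in C^\infty(M).
\]
We first show that $\int f_\eps Gg_\eps$ has an expansion. Then we compute its coefficients on functions whose frequencies stay away from $\lambda=0$.

\begin{lemma}\label{exp}
There are continuous bilinear forms $B_0,\dots,B_4$ on $\mathcal A$, with $B_0(f,g)=\int f\,G_0g$, such that
\begin{equation}\label{Bexp}
\int_Mf_\eps\,Gg_\eps\,dv=\sum_{j=0}^4\eps^jB_j(f,g)+c_0\,\eps^4\log\frac1\eps\int f\int g+O(\eps^{4+\eta}).
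\end{equation}
Apart from the term $-c_0\iint f(x)\log|y^{-1}x|\,g(y)\,dx\,dy$ in $B_4$, each $B_j$ is a finite sum of absolutely convergent integrals
\begin{equation}\label{terms}
\iint(\mathcal Xf)(x)\,k(y^{-1}x)\,(\mathcal X'g)(y)\,dx\,dy .
\end{equation}
Here $\mathcal X,\mathcal X'$ are differential operators with polynomial coefficients which raise the weight by $i,i'\ge0$, the function $k$ is smooth off the origin and homogeneous of degree $l-\beta$ with $l\ge0$, and $i+i'+l=j$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the transition map from a Darboux chart centered at $o$ to our chart. In both charts the contact hyperplane at the origin is $dt=0$. Hence $\varphi^\eps=\delta_{1/\eps}\circ\varphi\circ\delta_\eps$ is smooth up to $\eps=0$, and $\varphi^0$ is a homogeneous diffeomorphism preserving the contact distribution of $\Hn$. After replacing $\varphi$ by $\varphi\circ(\varphi^0)^{-1}$ we have $\varphi^0=\mathrm{id}$.

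Let $h$ be the density of $dv$ in the Darboux chart, so that $h(0)=1$. Since $4m-4s=\beta$, the left-hand side of \eqref{Bexp} equals
\begin{equation}\label{rescaled}
\iint\tilde f(\eps,x)\,\eps^\beta G(\delta_\eps x,\delta_\eps y)\,\tilde g(\eps,y)\,dx\,dy,\qquad \tilde f(\eps,x)=f(\varphi^\eps x)\,\chi(\varphi\delta_\eps x)\,h(\delta_\eps x).
\end{equation}
While $\delta_\eps x$ stays in the chart we have $\la\varphi^\eps x\ra\asymp\la x\ra$, and the $i$-th derivative in $\eps$ of a component of $\varphi^\eps x$ of weight $d$ is $O(\la x\ra^{d+i})$. Therefore $|\partial_\eps^i\tilde f|\le C\la x\ra^{i-4s}$. The $i$-th Taylor coefficient of $\tilde f$ at $\eps=0$ is $\mathcal X_if$, where $\mathcal X_i$ has polynomial coefficients and raises the weight by $i$, and $\mathcal X_0$ is the identity.

We insert these Taylor expansions and \eqref{kernel} into \eqref{rescaled}, and absorb the monomials $x^\alpha$ in the operators. The terms of order at most four are the ones in the statement. With $R=\la x\ra+\la y\ra$, the error in the integrand is at most
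\[
C(\eps R)^{4+\eta}\la x\ra^{-4s}\la y\ra^{-4s}|y^{-1}x|^{-\beta}.
\]
For small $\eps R$ this follows from Taylor's formula. When $\eps R$ is bounded below, the integrand and each term of the expansion obey this bound separately, if the two logarithms are combined into $-c_0\eps^4\log(\eps|y^{-1}x|)$.

Finally, $\int\la y\ra^{-4s}|y^{-1}x|^{-\beta}dy\le C\la x\ra^{-\beta}$ and $4s+\beta=4m$. Thus $R^j\la x\ra^{-4s}\la y\ra^{-4s}|y^{-1}x|^{-\beta}$ is integrable for $0\le j<2m$. As $4+\eta<6\le2m$, the lemma follows.
\end{proof}

The next lemma will control the frequency $\lambda=0$. Let $T_\sigma f(\zeta,t)=f(\zeta,t-\sigma)$.

\begin{lemma}\label{decay}
The functions $\Psi_j(\sigma)=B_j(V,T_\sigma V)$ are continuous. If $j<\beta$, then $\Psi_j(\sigma)\to0$ as $|\sigma|\to\infty$. If $\beta=4$, then
\[
\Psi_4(\sigma)=-\frac{c_0}2\Big(\int V\Big)^2\log(1+|\sigma|)+O(1).
\]
\end{lemma}

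\begin{proof}
The map $\sigma\mapsto T_\sigma V\in\mathcal A$ is continuous, hence so is $\Psi_j$. Let $R=|\sigma|^{1/2}\ge1$ and $V^R=R^{2m}V\circ\delta_R$. The homogeneity of \eqref{terms} gives
\[
\Psi_j(\sigma)=R^{j-\beta}B_j(V^R,T_{\pm1}V^R),
\]
with the additional term $-c_0(\int V)^2\log R$ when $j=\beta=4$. It remains to show that $B_j(V^R,T_{\pm1}V^R)$ is bounded.

A fixed cut-off splits $V^R=V'+V''$, where $V'$ is supported in $\{|x|\le1/4\}$ and bounded in $L^1$, while $V''$ is bounded in $\mathcal A$. The term $B_j(V'',T_{\pm1}V'')$ is bounded by continuity. In the other three terms we integrate by parts, removing all derivatives from $V'$ and $T_{\pm1}V'$. These two functions have disjoint supports, on whose product the kernel is smooth. So $B_j(V',T_{\pm1}V')$ is bounded. For $g$ in a bounded subset of $\mathcal A$, the function $x\mapsto\int k(y^{-1}x)\,\mathcal X'g(y)\,dy$ is bounded with all its derivatives on compact sets. The same is true for the logarithmic kernel, and with the roles of $x$ and $y$ exchanged. This bounds the two mixed terms.
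\end{proof}

Let $\mathcal S_*$ be the space of Schwartz functions $f$ such that $\hat f_\lambda=0$ for $\lambda$ outside a compact subset of $\R\setminus\{0\}$. Let $\mathcal D\subset\mathcal S_*$ consist of the functions with
\begin{equation}\label{D}
\hat f_\lambda=h_\lambda(\zeta,\bar\zeta)\,e^{-|\lambda|\kappa},
\end{equation}
where $h_\lambda$ is a polynomial with coefficients in $C_c^\infty(\R\setminus\{0\})$. The space $\mathcal D$ is preserved by all differential operators with polynomial coefficients, and $\Pi(L,\lambda)$ is a bijection of $\mathcal D$.

The pull-back of $\Delta$ by $\delta_\eps$ is the Laplacian for the defining function $\eps^{-2}\rho(\eps z,\eps^2w)$, which is smooth in $\eps$ and equals $\im w-|z|^2$ at $\eps=0$. So it has the form \eqref{lap} with $A$ replaced by
\[
A^\eps\sim\sum_{j\ge0}\eps^jA_j,\qquad A_0=L-\rho\,\partial_t^2,
\]
where the $A_j$ have polynomial coefficients. We also put $dv^\eps=\eps^{-2m}\delta_\eps^*dv$.

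\begin{lemma}\label{formal}
There is a formal series $\mathbf P=\sum_j\eps^jP^{(j)}$ of operators on $\mathcal D$ with $P^{(0)}=\Pi(L,\lambda)$ such that
\begin{equation}\label{BD}
\sum_{j=0}^4\eps^jB_j(f,g)\equiv\int f\;\mathbf P^{-1}g\;dv^\eps,\qquad f,g\in\mathcal D .
\end{equation}
The operator $P^{(j)}$ is a universal sum of terms which are multilinear in $A_{i_1},\dots,A_{i_l}$, $i_1+\dots+i_l=j$, and this construction commutes with $U(n)$. Applied to the rigid model it gives $\mathbf P\equiv\Pi(L^\eps,\lambda)$.
\end{lemma}

\begin{proof}
We shall construct $\mathbf P$ so that for every $u\in\mathcal D$ and every $d$
\begin{equation}\label{approx}
\eps^{2\gamma}Pu_\eps-\sum_{j\le d}\eps^j(P^{(j)}u)_\eps=O(\eps^{d-d_0})\quad\text{in the dual of }C^{l_0}(M),
\end{equation}
with $d_0$ and $l_0$ independent of $d$. This implies \eqref{BD}. Indeed, apply \eqref{approx} to the coefficients of the truncation $u$ of $\mathbf P^{-1}g$ at order $d$, and pair the result with $Gf_\eps$. The $C^{l_0}$ norm of $Gf_\eps$ is bounded by a fixed power of $1/\eps$. For large $d$ we obtain $\int f_\eps Gg_\eps\,dv=\eps^{2\gamma}\int f_\eps u_\eps\,dv+O(\eps^5)$, which is \eqref{BD} after a dilation.

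\emph{A) Integer orders.} Let $\gamma=k$. The pull-back of $\eps^{2k}P$ by $\delta_\eps$ is the differential operator produced from $A^\eps$ by the recursion of Subsection~\ref{operators}. We let $\mathbf P$ be its Taylor series, and \eqref{approx} is Taylor's formula. For the rigid model, Lemma~\ref{NF}, b) shows that $\im w-K^\eps$ is the Fefferman function modulo $\eps^6$, so \eqref{rigid} applies. The recursion then involves only the commuting operators $L^\eps$ and $\partial_t^2$. It gives the same polynomial in these operators as on $\Hn$, namely $\Pi(L^\eps,\lambda)$.

\emph{B) Non-integer orders: the formal solution.} Let $\mathcal E$ be the space of functions on $\Hn\times(0,\infty)$ of the form \eqref{D} in which the coefficients of $h_\lambda$ are $\rho^\mu c_1(\lambda,\rho)+\rho^sc_2(\lambda,\rho)$. Here $c_1,c_2$ are Schwartz functions on $\R\times[0,\infty)$ which vanish for $\lambda$ outside a compact subset of $\R\setminus\{0\}$. Each $A_j$ preserves $\mathcal E$, and the elements of $\mathcal E$ have Dirichlet and Neumann data in $\mathcal D$. Let $\mathcal L$ be the right-hand side of \eqref{lap} with $A=A_0$.

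We claim that for $u\in\mathcal D$ and $H\in\mathcal E$ there is a unique $F\in\mathcal E$ with Dirichlet datum $u$ and $\mathcal LF=\rho H$. In the Hermite basis this is a finite set of ordinary differential equations with the operators
\[
-(\rho\partial_\rho-\mu)(\rho\partial_\rho-s)+\rho E+\rho^2\lambda^2,\qquad E=(2\ell+n)|\lambda| .
\]
With $e$ as in \eqref{Pi} and $U$ the Tricomi function, the decaying solutions of the homogeneous equation are the multiples of
\[
\mathcal W(E,\lambda,\rho)=\frac{\Gamma(e+\gamma)}{\Gamma(\gamma)}\,\rho^\mu\exp(-|\lambda|\rho)\,U(e,1-\gamma,2|\lambda|\rho).
\]
By the connection formula for $U$, the function $\mathcal W$ has Dirichlet datum $1$ and Neumann datum $\Gamma(-\gamma)\Gamma(\gamma)^{-1}\Pi(E,\lambda)$. This proves uniqueness. Since $\gamma\notin\mathbb Z$, the inhomogeneous equation has a formal solution at $\rho=0$. By Borel's lemma we may therefore assume that $H$ vanishes there to infinite order. Variation of parameters, with $\mathcal W$ and the solution behaving like $\rho^s$ at zero, gives a solution in $\mathcal E$. Adding a multiple of $\mathcal W$ adjusts its Dirichlet datum, and the claim is proved.

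Given $u\in\mathcal D$, define $F_j\in\mathcal E$ by
\[
\mathcal LF_j=-\rho\sum_{i=1}^jA_iF_{j-i},
\]
with Dirichlet datum $u$ for $j=0$ and zero for $j\ge1$. Let $P^{(j)}u$ be $\Gamma(\gamma)/\Gamma(-\gamma)$ times the Neumann datum of $F_j$. The multilinearity and the equivariance follow from this recursion.

Consider the rigid model, fix $\lambda$ and work modulo $\eps^5$. For a suitable $C$, the sums $\sum_{j\le4}\eps^jh_je^{-|\lambda|\kappa}$ with polynomials $h_j$ of degree at most $l+Cj$ form a finite dimensional space which is invariant under $L^\eps$. On it $L^\eps$ is block triangular with respect to the powers of $\eps$, and its eigenvalues are among the numbers $(2\ell+n)|\lambda|$. Near these numbers $\mathcal W$ is holomorphic in $E$. By \eqref{rigid} and uniqueness, the formal solution at the frequency $\lambda$ is $\mathcal W(L^\eps,\lambda,\rho)\hat u_\lambda$. Hence $\mathbf P\equiv\Pi(L^\eps,\lambda)$.

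\emph{C) Non-integer orders: the error estimate.} We extend $\rho$ to a defining function of $X$ inducing $\theta$. Suppose that a function $F$ on $X$ has Dirichlet datum $u$ and Neumann datum $u'$, and that
\[
(\Delta-s\mu)F=\rho^{\mu+1}R_1+\rho^{s+1}R_2,\qquad R_1,R_2\in C^\infty(\overline X).
\]
Then, for some $l_0$ and all $\phi\in C^\infty(M)$,
\begin{equation}\label{stab}
\Big|\int_M(u'-\Sigma u)\,\phi\,dv\Big|\le C\big(\|R_1\|_{C^{l_0}}+\|R_2\|_{C^{l_0}}\big)\|\phi\|_{C^{l_0}} .
\end{equation}
To see this, use \eqref{lap} to subtract from $F$ terms $\rho^{\mu+j}h_j$, $1\le j\le\lceil\gamma\rceil$, which are determined by finitely many derivatives of $R_1$, so that the right-hand side becomes $O(\rho^{s+1})$. The data do not change, and now $F-\mathcal Pu=\rho^s(u'-\Sigma u)+O(\rho^{s+1})$. By Green's formula, $\int_M(u'-\Sigma u)\phi\,dv$ is a constant multiple of $\int_X\mathcal P\phi\;(\Delta-s\mu)F$. The volume form of $X$ is $O(\rho^{-m-1})\,d\rho\,dv$, and the uniform boundedness principle gives $|\mathcal P\phi|\le C\rho^\mu\|\phi\|_{C^{l_0}}$. Since $s+\mu=m$, we obtain \eqref{stab}.

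We apply \eqref{stab} to $F=\eps^{2\mu-2s}\tilde\chi\sum_{j\le d}\eps^jF_j\circ\delta_{1/\eps}$, where $\tilde\chi$ is a cut-off on $\overline X$ extending $\chi$ and equal to one near $o$. Its Dirichlet datum is $u_\eps$, and its Neumann datum is $\Gamma(-\gamma)\Gamma(\gamma)^{-1}\eps^{-2\gamma}\sum_{j\le d}\eps^j(P^{(j)}u)_\eps$. The coefficients of $A^\eps-\sum_{i\le j}\eps^iA_i$ and their derivatives are bounded by $\eps^{j+1}$ times a polynomial, while the $F_j$ decrease rapidly. The terms containing a derivative of $\tilde\chi$ are $O(\eps^\infty)$. Each derivative in the original coordinates costs at most $\eps^{-2}$. Therefore $\|R_1\|_{C^{l_0}}+\|R_2\|_{C^{l_0}}=O(\eps^{d-d_0})$ with $d_0$ independent of $d$, and \eqref{approx} follows.
\end{proof}

Let $\la\cdot,\cdot\ra$ be the Hermitian product of $L^2(\C^n,d\zeta)$. For $\lambda\ne0$ and radial Schwartz functions $\phi,\phi'$ on $\C^n$ we put
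\begin{multline}\label{Omega}
\Omega_\lambda(\phi,\phi')=\frac{2b}{n+2}\int_{(0,\infty)^2}a_\lambda(\tau_1+\tau_2)\,\big\la e^{-\tau_1L}\phi,\;\kappa^3De^{-\tau_2L}\phi'\big\ra\,d\tau\\
+\int_{(0,\infty)^3}a_\lambda(\tau_1+\tau_2+\tau_3)\,\big\la e^{-\tau_3L}(N\,De^{-\tau_1L}\phi),\;N\,De^{-\tau_2L}\phi'\big\ra\,d\tau .
\end{multline}
All functions in this formula are invariant under $\zeta\mapsto e^{i\vartheta}\zeta$. On such functions $L$ is a harmonic oscillator with lowest eigenvalue $n|\lambda|$, and its powers define the Schwartz topology. Since $n>\gamma-1$, the integrals converge, and $\Omega_\lambda$ is continuous in the Schwartz topology, locally uniformly in $\lambda\ne0$. We can now state the main result of this section.

\begin{prop}\label{formula}
For radial $f,g\in\mathcal S_*$ we have $B_1(f,g)=B_2(f,g)=B_3(f,g)=0$ and
\begin{equation}\label{B4}
B_4(f,g)=-b\int_{\Hn}\kappa^2f\,G_0g+2\pi\int_\R\Omega_\lambda(\hat f_\lambda,\hat g_\lambda)\,d\lambda .
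\end{equation}
Moreover,
\begin{equation}\label{denominator}
\|V_\eps\|_q^q=\int_{\Hn}V^q\,(1-b\,\eps^4\kappa^2)+O(\eps^5).
\end{equation}
\end{prop}

\begin{proof}
The Laguerre expansion of $\hat f_\lambda$ approximates a radial $f\in\mathcal S_*$ by radial elements of $\mathcal D$, in the Schwartz topology and without enlarging the set of frequencies. Both sides of \eqref{B4} are continuous, so we may assume $f,g\in\mathcal D$.

\emph{A) Reduction to the rigid model.} The rescaled equation of $M$ is
\[
\im w=K^\eps+\eps^3\Phi_5+\eps^4\Phi_6+O(\eps^5).
\]
By Fefferman's algorithm and Lemma~\ref{formal}, the coefficients of $A^\eps$, $dv^\eps$ and $\mathbf P^{-1}$ up to order four depend polynomially on the coefficients of this equation and of the change of variables $z\mapsto\zeta$. The ambiguity of the Fefferman function enters only at the order $\eps^{2m+2}$.

The potential $K^\eps$ and the rescaled change of variables differ from the flat ones by $O(\eps^2)$. Their products with $\eps^3\Phi_5+\eps^4\Phi_6$ therefore do not contribute modulo $\eps^5$. Hence the right-hand side of \eqref{BD} differs from the same expression for the rigid model by $\eps^3\mathfrak l(\Phi_5)+\eps^4\mathfrak l(\Phi_6)$, where $\mathfrak l$ is its linearization at the flat model. As $f$ and $g$ are radial, the linear functional $\mathfrak l$ is $U(n)$-invariant. It vanishes on $\Phi_5$ and $\Phi_6$ by Lemma~\ref{NF}, c).

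In the same way, the average of $dv^\eps$ equals that of $d\nu^\eps dt$ modulo $\eps^5$. Since $V^q=O(\la x\ra^{-4m})$ and $5<2m$, Lemma~\ref{averages} gives \eqref{denominator}.

\emph{B) The rigid model.} Let $\la\cdot,\cdot\ra_\eps$ be the Hermitian product for $d\nu^\eps$. By part A), Lemma~\ref{formal} and \eqref{heat},
\begin{equation}\label{Bheat}
\sum_{j=0}^4\eps^jB_j(f,g)\equiv2\pi\int_\R\int_0^\infty a_\lambda(\tau)\,\la\hat f_\lambda,e^{-\tau L^\eps}\hat g_\lambda\ra_\eps\,d\tau\,d\lambda .
\end{equation}
The exponential is taken in the finite dimensional spaces used in the proof of Lemma~\ref{formal}. Write $\phi_\tau=e^{-\tau L}\hat f_\lambda$ and $\phi'_\tau=e^{-\tau L}\hat g_\lambda$. These functions are radial, so \eqref{pert} gives Duhamel's formula
\[
e^{-\tau L^\eps}\phi'_0=\phi'_\tau-\int_0^\tau e^{-(\tau-\tau_2)L^\eps}\big(r^\eps D\phi'_{\tau_2}\big)\,d\tau_2 .
\]
We pair it with $\phi_0$, move the exponential to the other side by the symmetry of $L^\eps$, and use the same formula for $\phi_0$. The result is
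\begin{multline*}
\la\phi_0,e^{-\tau L^\eps}\phi'_0\ra_\eps=\la\phi_0,\phi'_\tau\ra_\eps-\int_0^\tau\la\phi_{\tau-\tau_2},\,r^\eps D\phi'_{\tau_2}\ra_\eps\,d\tau_2\\
+\iint_{\tau_1+\tau_2<\tau}\big\la e^{-(\tau-\tau_1-\tau_2)L^\eps}(r^\eps D\phi_{\tau_1}),\,r^\eps D\phi'_{\tau_2}\big\ra_\eps\,d\tau_1d\tau_2 .
\end{multline*}
In the first two terms the measures $d\nu^\eps$ and $r^\eps d\nu^\eps$ are integrated against radial functions. We may thus replace them by their averages from Lemma~\ref{averages}. In the third term we may, modulo $\eps^5$, replace $r^\eps$ by $\eps^2N$, and $L^\eps$ and $d\nu^\eps$ by $L$ and $d\zeta$. A substitution into \eqref{Bheat} completes the proof.
\end{proof}

\section{The sign of the constants}\label{sign}

We now apply Proposition~\ref{formula} to the extremal $V$. The following lemma is the source of the strict inequality.

\begin{lemma}\label{positive}
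For $\lambda\ne0$ we have $2\pi\,\Omega_\lambda(\hat V_\lambda,\hat V_\lambda)=|S|^2\omega(\lambda)$, where $\omega$ is a positive function depending only on $n$ and $\gamma$. There is $C>0$ such that $\omega(\lambda)\ge C|\lambda|^{n-2-\gamma}$ for $0<|\lambda|\le\frac12$.
\end{lemma}

\begin{proof}
Write each factor of $V=(1+\kappa-it)^{-s}(1+\kappa+it)^{-s}$ as a gamma integral. We obtain
\begin{equation}\label{gauss}
\hat V_\lambda=C_s\int_{|\lambda|}^\infty(c^2-\lambda^2)^{s-1}e^{-c}\,e^{-c\kappa}\,dc,\qquad C_s>0 .
\end{equation}
In particular, $\hat V_\lambda$ is a Schwartz function which depends smoothly on $\lambda\ne0$.

Since $N$ is harmonic of bidegree $(2,2)$, for radial $\phi$ we have
\[
L\phi=-\kappa D\phi-n\,\partial_\kappa\phi,\qquad L(N\phi)=-N\big(\kappa D\phi+(n+4)\,\partial_\kappa\phi\big).
\]
For $c=|\lambda|\coth\vartheta$, $\vartheta>0$, put
\[
c(\tau)=|\lambda|\coth(\vartheta+|\lambda|\tau),\qquad\alpha(\tau)=\frac{\sinh\vartheta}{\sinh(\vartheta+|\lambda|\tau)} .
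\]
These functions satisfy $\dot c=\lambda^2-c^2$ and $\dot\alpha=-c\alpha$. It follows that
\begin{equation}\label{flow}
e^{-\tau L}e^{-c\kappa}=\alpha(\tau)^ne^{-c(\tau)\kappa},\qquad e^{-\tau L}(Ne^{-c\kappa})=\alpha(\tau)^{n+4}Ne^{-c(\tau)\kappa},\qquad De^{-c\kappa}=(c^2-\lambda^2)e^{-c\kappa}.
\end{equation}
Consider the positive superpositions of the Gaussians $e^{-c\kappa}$ with $c>|\lambda|$. By \eqref{gauss} and \eqref{flow}, this class contains $\hat V_\lambda$. It is preserved by $e^{-\tau L}$, by $D$, and by $\phi\mapsto N^{-1}e^{-\tau L}(N\phi)$.

Therefore the first term of \eqref{Omega} is $b$ times a positive number depending only on $n,\gamma,\lambda$. The second term is the integral of $N^2$ against a positive radial function which also depends only on $n,\gamma,\lambda$. The mean of $N^2$ over the unit sphere is a positive multiple of $|S|^2$. This proves the first assertion.

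For the lower bound we keep only the first term of \eqref{Omega}. In it we keep only $c\in[1,2]$ in both copies of \eqref{gauss}, and $|\lambda|\tau_1,|\lambda|\tau_2\in[1,2]$. In this range
\[
\vartheta\asymp|\lambda|,\quad\alpha(\tau_i)\asymp|\lambda|,\quad c(\tau_i)\asymp|\lambda|,\quad c(\tau_i)^2-\lambda^2\asymp\lambda^2,\quad a_\lambda(\tau_1+\tau_2)\asymp|\lambda|^{1-\gamma}.
\]
The two amplitudes contribute $|\lambda|^{2n}$, the operator $D$ contributes $\lambda^2$, the integral in $\zeta$ contributes $|\lambda|^{-n-3}$, and the integral in $\tau$ contributes $|\lambda|^{-1-\gamma}$. The product is $|\lambda|^{n-2-\gamma}$.
\end{proof}

\begin{thrm}\label{expansion}
Let $0<\gamma\le n-1$ and $\ker P_\gamma=0$. Then the test functions $V_\eps$ centered at $o$ satisfy \eqref{mainexp}, where $S$ is the tensor of Lemma~\ref{NF} and
\[
c(n,\gamma)>\frac{\gamma}{24\,n(n^2-1)},\qquad c(n)>0 .
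\]
\end{thrm}

\begin{proof}
Choose an even function $\Theta\in C_c^\infty(\R)$ which equals one near zero and is non-increasing on $[0,\infty)$. Let $\psi$ be the Schwartz function with $\int\psi(\sigma)e^{-i\lambda\sigma}d\sigma=\Theta(\lambda)$. For $0<h<1$ put
\[
\psi_h(\sigma)=h^{-1}\psi(\sigma/h)-h\,\psi(h\sigma),\qquad\Theta_h(\lambda)=\Theta(h\lambda)-\Theta(\lambda/h).
\]
Convolution with $\psi_h$ in the variable $t$ multiplies $\hat f_\lambda$ by $\Theta_h(\lambda)$. The functions $\Theta_h\ge0$ have compact support in $\R\setminus\{0\}$ and increase to one there as $h\to0$. By \eqref{gauss}, $\psi_h*V\in\mathcal S_*$. The seminorms of $T_\sigma V$ in $\mathcal A$ grow polynomially in $\sigma$, hence
\[
\int_\R\psi_h\Psi_j\,d\sigma=B_j(V,\psi_h*V).
\]

Differential operators with polynomial coefficients do not enlarge the set of frequencies of a function, and the convolutions in Lemma~\ref{exp} commute with $T_\sigma$. So $B_j(f,\psi_h*V)=0$ if $\hat f_\lambda$ vanishes near the support of $\Theta_h$. We may therefore replace the first argument $V$ by $\psi_{h'}*V\in\mathcal S_*$ with $h'$ small. Proposition~\ref{formula} and Lemma~\ref{positive} now give
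\begin{equation}\label{tested}
\int\psi_h\Psi_j=0\quad(j=1,2,3),\qquad\int\psi_h\Psi_4=-b\int_{\Hn}\kappa^2V\,(\psi_h*W)+|S|^2\int_\R\Theta_h\,\omega\,d\lambda .
\end{equation}

Let $h\to0$. We have $\psi_h*W\to W$ pointwise and $|\psi_h*W|\le C(1+\kappa)^{-2\mu}$. The function $\kappa^2V(1+\kappa)^{-2\mu}$ is integrable because $n\ge2$. So the first term on the right-hand side of \eqref{tested} tends to $-b\int\kappa^2VW$. If $j<\beta$, Lemma~\ref{decay} implies $\int\psi_h\Psi_j\to\Psi_j(0)=B_j(V,V)$. In particular,
\[
B_1(V,V)=B_2(V,V)=B_3(V,V)=0 .
\]

\emph{Case 1: $\gamma<n-1$.} Here $\beta>4$ and $c_0=0$. By \eqref{tested} and monotone convergence, $\omega$ is integrable and
\[
B_4(V,V)=-b\int\kappa^2VW+|S|^2\int\omega .
\]
By Theorem~\ref{FLthm}, $VW$ is a multiple of $V^q=((1+\kappa)^2+t^2)^{-m}$. Integrating first in $t$, we find
\[
\frac{\int\kappa^2V^q}{\int V^q}=\frac{\int_0^\infty\kappa^{n+1}(1+\kappa)^{-2n-1}d\kappa}{\int_0^\infty\kappa^{n-1}(1+\kappa)^{-2n-1}d\kappa}=\frac{n+1}{n-1}.
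\]
We divide \eqref{Bexp} by the power $2/q$ of \eqref{denominator} and obtain
\[
\mathcal F(V_\eps)=\Lambda_0\Big[1+\eps^4\Big(\big(\tfrac2q-1\big)\frac{n+1}{n-1}\,b+|S|^2\frac{\int\omega}{\int VW}\Big)\Big]+o(\eps^4).
\]
Since $\frac2q-1=\frac\gamma{n+1}$, this is \eqref{mainexp} with
\[
c(n,\gamma)=\frac\gamma{24\,n(n^2-1)}+\frac{\int\omega}{\int VW}.
\]

\emph{Case 2: $\gamma=n-1$.} Here $\beta=4$. Lemma~\ref{decay} and \eqref{tested} give
\[
\frac{c_0}2\Big(\int V\Big)^2\log\frac1h=|S|^2\int_\R\Theta_h\,\omega\,d\lambda+O(1).
\]
By Lemma~\ref{positive}, $\omega(\lambda)\ge C/|\lambda|$ near zero. The last integral is therefore at least a positive multiple of $\log(1/h)$ for small $h$, and it depends only on $n$ and $h$. It follows that $c_0$ is $|S|^2$ times a positive constant depending only on $n$. Now \eqref{Bexp} and \eqref{denominator} give the second line of \eqref{mainexp}.
\end{proof}

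\section{Existence of extremals}\label{existence}

The passage from the strict inequality to an extremal follows the standard argument of Brezis and Lieb \cite{BL}, cf.\ \cite{HY,Han,Yan}. We include it in order to cover all orders at once.

\begin{prop}\label{attained}
Suppose that $\ker P=0$ and $\Lambda:=\sup\mathcal F>\Lambda_0$. Then the supremum is attained in $L^q(M)$.
\end{prop}

\begin{proof}
Let $d$ be the Carnot--Carath\'eodory distance. By Proposition~\ref{green}, $|G|\le Cd^{-\beta}$. Hence $G$ maps $L^{r_1}$ to $L^{r_2}$ whenever $1<r_1<r_2<\infty$ and $1/r_2=1/r_1-\gamma/m$ \cite{FS}. In particular, $\Lambda<\infty$.

We claim that if $g_j\to0$ weakly in $L^q$, then
\begin{equation}\label{conc}
\limsup\int g_jGg_j\le\Lambda_0\limsup\|g_j\|_q^2 .
\end{equation}
Let $\Lambda'>\Lambda_0$. By Proposition~\ref{green} and Theorem~\ref{FLthm}, each point has a neighborhood such that $\int gGg\le\Lambda'\|g\|_q^2$ for $g$ supported in it. Choose finitely many smooth functions $\chi_i$ supported in such neighborhoods, with $\sum\chi_i^2=1$. The operator $G-\sum\chi_iG\chi_i$ has the kernel $\frac12G(x,y)\sum(\chi_i(x)-\chi_i(y))^2=O(d^{2-\beta})$. It is therefore a norm limit of operators with continuous kernels, and so it is compact from $L^q$ to $L^p$. Since $q<2$, the reverse Minkowski inequality gives $\sum\|\chi_ig\|_q^2\le\|g\|_q^2$. This proves \eqref{conc} with $\Lambda'$ in place of $\Lambda_0$, and hence \eqref{conc} itself.

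By Ekeland's principle there is a maximizing sequence with $\|f_j\|_q=1$ and $Gf_j-\Lambda|f_j|^{q-2}f_j\to0$ in $L^p$. We may assume that $f_j\to f$ weakly. As $G:L^q\to L^1$ is compact, along a subsequence $Gf_j$ converges almost everywhere, and then so does $f_j$. Put $a=\|f\|_q^q$. The Brezis--Lieb lemma gives $\|f_j-f\|_q^q\to1-a$. By \eqref{conc},
\[
\Lambda\le\Lambda\,a^{2/q}+\Lambda_0(1-a)^{2/q}\le\Lambda a+\Lambda_0(1-a).
\]
Hence $a=1$, the convergence is strong, and $f$ is a maximizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $n\ge2$ and $M$ is non-spherical, there is a point $o$ at which $S\ne0$ \cite{CM}. If $\ker P=0$, Theorem~\ref{expansion} gives $\Lambda>\Lambda_0$. Proposition~\ref{attained} then provides a maximizer $f$ with $\|f\|_q=1$. Its Euler--Lagrange equation says that $u=Gf$ satisfies
\begin{equation}\label{EL}
u=\Lambda|f|^{q-2}f,\qquad Pu=\Lambda^{1-p}|u|^{p-2}u .
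\end{equation}

If $P$ is not positive, then $Y_\gamma(M)\le0<Y_\gamma(\Sp)$. Suppose that $P$ is positive, so that $\ker P=0$. The Cauchy--Schwarz inequality $(\int g\phi)^2\le\int gGg\,\int\phi P\phi$ gives $Y_\gamma(M)\ge1/\Lambda$. Approximating $f$ in $L^q$ by smooth functions, we see that $u$ is a limit of smooth functions in $L^p$ and in the form norm of $P$. Moreover, $\int uPu=\Lambda$ and $\|u\|_p=\Lambda$. Thus $u$ is a minimizer and
\[
Y_\gamma(M)=1/\Lambda<1/\Lambda_0=Y_\gamma(\Sp).
\]
This proves the strict inequality and a).

For b), the assumption $G\ge0$ allows us to replace $f$ by $|f|$. Then $u\ge0$, and \eqref{EL} reads $u=G(au)$ with $a=\Lambda^{1-p}u^{p-2}\in L^{m/\gamma}$. Suppose that $u\in L^{r_1}$ with $r_1\ge p$, and let $r_1<r_2<\infty$ satisfy $1/r_2\ge1/r_1-\gamma/m$. Split $a=a_1+a_2$, with $a_2$ bounded and $a_1$ so small in $L^{m/\gamma}$ that $\phi\mapsto G(a_1\phi)$ is a contraction of both $L^{r_1}$ and $L^{r_2}$. As $G(a_2u)\in L^{r_2}$, it follows that $u\in L^{r_2}$. By iteration $u\in L^r$ for all $r<\infty$, and then $u=G(au)$ is continuous.

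The kernel $G$ is non-negative, and by Proposition~\ref{green} it is positive near the diagonal. So the zero set of $u$ is open as well as closed. Since $M$ is connected and $u\ne0$, we get $u>0$. Now $u\in H^l$ implies $u^{p-1}\in H^l$, and then $u\in H^{l+\gamma}$. Therefore $u$ is smooth. By \eqref{EL}, the contact form $u^{2/(n+1-\gamma)}\theta$ has $Q_\gamma=\Lambda^{1-p}>0$. If $P$ is positive, $u$ is a minimizer by the previous step.
\end{proof}

\end{document}
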